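\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\df}{\|\delta f\|}
\newcommand{\cj}[2]{{}^{#1}#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Bushy trees with and without pseudocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manning showed that a finitely presented group with a non-uniform pseudocharacter quasi-acts coboundedly on a bushy tree. We prove this for all finitely generated groups, in a sharp form: a nonzero pseudocharacter lifts to such a quasi-action exactly when it is not uniform, and the error can be taken additive and at most four times the defect. Finite generation cannot be dropped. We then show that pseudocharacters and isometric actions together do not account for all groups which quasi-act on bushy trees. There is a finitely presented group which quasi-acts coboundedly on a bushy tree, but has no nonzero pseudocharacter, no nontrivial isometric action on an $\R$--tree, and no proper subgroup of finite index.
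\end{abstract}

\section{Introduction}

Let $G$ be a group. A function $f\colon G\to\R$ is a \emph{pseudocharacter}\footnote{The more common name today is \emph{homogeneous quasimorphism}. We keep the vocabulary of \cite{Man05}.} if its restriction to every cyclic subgroup is a homomorphism and its \emph{defect}
\[\df=\sup_{g,h\in G}|f(gh)-f(g)-f(h)|\]
is finite. Such a function makes $G$ quasi-act on the line by translations. Manning \cite{Man05} attached to $f$ a set of ends $E(f)$, and called $f$ \emph{uniform} when this set has two elements. He proved that a finitely presented group with a nonzero, non-uniform pseudocharacter quasi-acts coboundedly on a bushy tree \cite[Theorem 4.20]{Man05}. His tree is made from the level sets of $f$ in a simply connected $2$--complex, so the finite presentation is used from the first step. Mart\'inez-P\'erez \cite{MP}, also for finitely presented groups, gave conditions under which an action on a quasi-tree forces a pseudocharacter to be non-uniform. For homomorphisms these matters belong to the theory of Bieri, Neumann and Strebel \cite{BNS}, which Brown \cite{Br87} expressed in terms of $\R$--trees. Heuer and Kielak \cite{HK} have extended the Bieri--Neumann--Strebel invariant to pseudocharacters. Recent work on the uniform case can be found in \cite{CL,HT}.

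Our aim is to find how far Manning's theorem extends, and whether it can be reversed. Both questions bear on his problem of describing the finitely generated groups which quasi-act nontrivially on trees \cite[Question 1.1]{Man06}.

The paper is arranged as follows. In Section \ref{sec:def} we adapt Brown's construction to a nonzero pseudocharacter $f$ on a finitely generated group. This gives an $\R$--tree $T(f)$ with a cobounded $(1,4\df)$--quasi-action, lifting the quasi-action on the line. In Section \ref{sec:quasi} we use it to remove the finite presentation from Manning's theorem and to turn the theorem into an equivalence:

\medskip\noindent
\textbf{Theorem \ref{th:main}}\quad
\emph{Let $f$ be a nonzero pseudocharacter on a finitely generated group. The following are equivalent:
{\rm(1)} $f$ is not uniform;
{\rm(2)} $T(f)$ or $T(-f)$ is bushy;
{\rm(3)} $f$ lifts to a cobounded quasi-action on a bushy tree.}
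\medskip

We also show that if $f$ has only one negative end, then $T(f)$ is the largest cobounded lift of $f$. This answers part of a question in \cite[Remark 4.21]{Man05}.

Section \ref{sec:ex} begins with an example showing that finite generation is needed. The rest of it, which is most of the paper, concerns the converse for groups. A group which quasi-acts coboundedly on a bushy tree need not have a nonzero pseudocharacter, because of highly transitive isometric actions \cite{IPS}. It need not act isometrically on a tree without a fixed point, because of Manning's examples, which come from pseudocharacters. The best one could hope for is that one of these two sources is always present. This fails, even for finitely presented groups and even virtually:

\medskip\noindent
\textbf{Theorem \ref{th:exotic}}\quad
\emph{There is a finitely presented group $G_0$ which quasi-acts coboundedly on a bushy tree, such that $G_0$ has no proper subgroup of finite index, every pseudocharacter on $G_0$ is zero, and every isometric action of $G_0$ on an $\R$--tree has a fixed point.}

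\section{Definition of $T(f)$}\label{sec:def}

\subsection{Quasi-actions and ends}

We use some standard facts without comment (see \cite{Cal}). A pseudocharacter is constant on conjugacy classes and additive on commuting elements. It is zero if it is bounded, and it descends to the quotient by any normal subgroup on which it vanishes.

A \emph{tree} will be an $\R$--tree. Every tree is quasi-isometric to a simplicial one \cite[Theorem 4.6]{Man05}, so apart from the values of constants our statements about quasi-actions hold equally for simplicial trees.

\begin{definition}
A \emph{$(K,C)$--quasi-action} of $G$ on a tree $T$ assigns to each $g\in G$ a $(K,C)$--quasi-isometry $p\mapsto gp$ of $T$, in such a way that $d(g(hp),(gh)p)\le C$ always. It is \emph{cobounded} if $T$ lies in a bounded neighborhood of an orbit. A pseudocharacter $f$ \emph{lifts} to the quasi-action if there is a coarsely Lipschitz function $F\colon T\to\R$ such that $|F(gp)-f(g)-F(p)|$ is bounded.
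\end{definition}

A tree is \emph{bushy} if, for some $R$, the complement of every ball of radius $R$ has at least three unbounded components. A tree with a cobounded quasi-action and at least three ends is bushy, since the centers of ideal tripods are then coarsely dense.

Until the end of Section \ref{sec:quasi}, $G$ is finitely generated and $f$ is a nonzero pseudocharacter on $G$. Let $\Gamma$ be the Cayley graph for a finite symmetric generating set $S$, and extend $f$ affinely to its edges. The extension is $\epsilon$--Lipschitz, where $\epsilon=\max_{s\in S}|f(s)|+\df$, and
\begin{equation}\label{eq:equiv}
|f(gx)-f(g)-f(x)|\le\df\qquad(g\in G,\ x\in\Gamma).
\end{equation}

\begin{definition}[\cite{Man05}]\label{def:ends}
A ray in $\Gamma$ is \emph{positive} or \emph{negative} if $f$ tends to $+\infty$ or $-\infty$ along it. Two positive rays are \emph{equivalent} if there is a $C$ such that, for every $a>C$, some path in $f^{-1}[a-C,a+C]$ joins one ray to the other. For negative rays the same is required for $a<-C$. The set of equivalence classes is $E(f)=E(f)^+\sqcup E(f)^-$. We call $f$ \emph{uniform} if $E(f)^+$ and $E(f)^-$ are both singletons, and \emph{bushy} if neither is.
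\end{definition}

Changing $S$ replaces each edge by a path of bounded length, and so does not affect $E(f)$. We may therefore assume that $S$ contains an element $t$ with $f(t)\ge\df+1$. For $g\in G$, let $\ell_g$ be the line in $\Gamma$ through the vertices $gt^n$, $n\in\Z$. Along each edge of $\ell_g$ the function $f$ increases by at least $1$.

\subsection{The tree}

For $x,y\in\Gamma$ put
\[m(x,y)=\sup_\gamma\,\min_\gamma f,\qquad d_f(x,y)=f(x)+f(y)-2m(x,y),\]
where $\gamma$ ranges over the paths from $x$ to $y$. Let $T(f)$ be the result of identifying points at $d_f$--distance zero, and let $\pi\colon\Gamma\to T(f)$ be the quotient map. For a homomorphism this is essentially the tree of \cite{Br87}.

\begin{proposition}\label{prop:tree}
The space $T(f)$ is a tree. It carries a cobounded $(1,4\df)$--quasi-action of $G$ to which $f$ lifts.
\end{proposition}

\begin{proof}
We have $m(x,y)\le\min\{f(x),f(y)\}$, so $d_f(x,y)\ge|f(x)-f(y)|$. Equality holds when $f$ is monotone along some path from $x$ to $y$. Concatenation of paths gives
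\[m(x,z)\ge\min\{m(x,y),m(y,z)\}.\]
Given four points, not necessarily distinct, name them $x,y,z,w$ so that $m(x,y)$ is the largest of the six values of $m$. Then $m(x,z)=m(y,z)$ and $m(x,w)=m(y,w)$. Moreover $m(x,y)$ is at least the larger of these two numbers, and $m(z,w)$ is at least the smaller. Hence
\[d_f(x,y)+d_f(z,w)\le d_f(x,z)+d_f(y,w)=d_f(x,w)+d_f(y,z).\]
This is the four-point condition, which includes the triangle inequality. The map $\pi$ is $\epsilon$--Lipschitz, so $T(f)$ is a connected $0$--hyperbolic metric space. Such a space is a tree \cite[Chapter 2]{Chi}.

By \eqref{eq:equiv} we have $|m(gx,gy)-f(g)-m(x,y)|\le\df$, and so
\[|d_f(gx,gy)-d_f(x,y)|\le4\df.\]
Choose a point $\tilde p\in\pi^{-1}(p)$ for each $p\in T(f)$, and set $gp=\pi(g\tilde p)$. Each $g$ changes distances by at most $4\df$, and $g\pi(x)$ is within $4\df$ of $\pi(gx)$ for every $x\in\Gamma$. It follows that this is a cobounded $(1,4\df)$--quasi-action. Finally $f$ induces a $1$--Lipschitz function $F$ on $T(f)$, which has the required property by \eqref{eq:equiv}.
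\end{proof}

\begin{remark}
Kerr \cite{Kerr} showed that a cobounded quasi-action of a finitely generated group on a tree can always be replaced by one with purely additive error. Here the error is explicit, and vanishes when $f$ is a homomorphism.
\end{remark}

\section{Quasi-actions on trees}\label{sec:quasi}

\subsection{Uniformity and bushiness}

Each $\pi(\ell_g)$ is a line in $T(f)$, which $F$ maps isometrically onto $\R$. So $T(f)$ has at least two ends. The next lemma is the pushing argument of Bieri--Neumann--Strebel theory. Compare the treatment of almost kernels in \cite{HK}.

\begin{lemma}\label{lem:push}
If $T(f)$ and $T(-f)$ each have exactly two ends, then $f$ is uniform.
\end{lemma}

\begin{proof}
Let $s\in S$. The lines $\pi(\ell_1)$ and $\pi(\ell_s)$ share the end at which $F\to+\infty$. So there are points $x\in\ell_1$ and $y\in\ell_s$ with $m(x,y)>\df+1$. Join them by a path on which $f\ge\df+1$, and prolong this path upwards along the two lines. As $S$ is finite, we obtain one integer $n\ge1$ and, for each $s\in S$, an edge path $\gamma_s$ from $t^n$ to $st^n$ on which $f\ge\df+1$. By \eqref{eq:equiv} there is a constant $K$ such that
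\begin{equation}\label{eq:push}
f(g)+1\le f(v)\le f(g)+K
\end{equation}
whenever $v$ is a vertex of some $g\gamma_s$ or one of $gt,\dots,gt^n$. The same holds with $-f$ and $t^{-1}$ in place of $f$ and $t$, and we take $K$ large enough for both. Put $C=K+\epsilon$.

It is enough to show, for every $a\in\R$, that any two vertices in $f^{-1}[a-\epsilon,a+\epsilon]$ are joined by a path in $f^{-1}[a-C,a+C]$. Start with any edge path between them. Call a vertex \emph{low} if $f<a-C$ there, and \emph{high} if $f>a+C$.

Consider a maximal run of low vertices together with its two neighbors, say $g_0,\dots,g_k$ with $g_{i+1}=g_is_i$. Replace it by the path which climbs from $g_0$ to $g_0t^n$, follows the paths $g_i\gamma_{s_i}$ in turn, and descends from $g_kt^n$ to $g_k$. Every $g_i$ has $f(g_i)<a-K$. By \eqref{eq:push}, each new vertex $v$ therefore satisfies
\[\min_i f(g_i)+1\le f(v)<a.\]
Treating all the runs in this way either removes all low vertices or raises the minimum of $f$ by at least $1$. So after finitely many rounds no low vertex is left. The same procedure for $-f$ then removes the high vertices. It introduces only vertices with $f>a$, so no low vertex comes back.
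\end{proof}

Now suppose that $f$ lifts to a quasi-action on some tree $T$, by means of $F\colon T\to\R$. Extend an orbit map $G\to T$ geodesically over edges, to get a Lipschitz map $\rho\colon\Gamma\to T$. The function $F\circ\rho-f$ is bounded. Since $F$ is coarsely Lipschitz, the paths $\rho(\ell_g)$ are quasi-geodesics with constants independent of $g$. Let $\xi_g^+$ and $\xi_g^-$ be their positive and negative ends. The following argument is that of \cite[Section 2]{MP}.

\begin{lemma}\label{lem:ends}
If $|E(f)^+|=1$, then $\xi_g^+$ does not depend on $g$. The same holds with $-$ in place of $+$.
\end{lemma}

\begin{proof}
Suppose that a point $q\in T$ separates $\xi^+_g$ from $\xi^+_1$. The positive halves of $\ell_g$ and $\ell_1$ are equivalent, with some constant $C$. For large $a$, take a path joining them in $f^{-1}[a-C,a+C]$. Its endpoints are mapped by $\rho$ to different components of $T\setminus\{q\}$, so it meets $\rho^{-1}(q)$. But $f$ is bounded on $\rho^{-1}(q)$, and $a$ is arbitrarily large.
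\end{proof}

\begin{theorem}\label{th:main}
Let $f$ be a nonzero pseudocharacter on a finitely generated group. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $f$ is not uniform.
\item[\rm(2)] $T(f)$ or $T(-f)$ is bushy.
\item[\rm(3)] $f$ lifts to a cobounded quasi-action on a bushy tree.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then one of the two trees has at least three ends by Lemma \ref{lem:push}. It is bushy because its quasi-action is cobounded. Proposition \ref{prop:tree} shows that (2) implies (3), since $f$ lifts whenever $-f$ does.

Finally suppose that $f$ is uniform and lifts to a cobounded quasi-action on $T$. By Lemma \ref{lem:ends} all the quasi-geodesics $\rho(\ell_g)$ have the same two ends. By stability of quasi-geodesics, $\rho(G)$ lies in a bounded neighborhood of the line between these ends. Then so does $T$, which is therefore not bushy.
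\end{proof}

\subsection{Maximality}

\begin{proposition}\label{prop:max}
Suppose that $|E(f)^-|=1$ and that $f$ lifts to a quasi-action on a tree $T$. Then there is a coarsely Lipschitz, coarsely equivariant map $T(f)\to T$.
\end{proposition}

\begin{proof}
We must bound $d(\rho(g),\rho(g'))$ by an affine function of $d_f(g,g')$. Implied constants will not depend on $g,g'\in G$. Let $\xi^-$ be the common end given by Lemma \ref{lem:ends}, and let $c$ be the point where the rays from $\rho(g)$ and $\rho(g')$ to $\xi^-$ first meet. The image of every path from $g$ to $g'$ contains $c$, so $F(c)\ge m(g,g')-O(1)$. Also $c$ is within $O(1)$ of $\rho(gt^{-n})$ for some $n\ge0$, so $F(c)\le f(g)-n+O(1)$. Thus $n\le f(g)-m(g,g')+O(1)$, and
\[d(\rho(g),c)=O\bigl(f(g)-m(g,g')+1\bigr).\]
Add to this the same estimate for $g'$.
\end{proof}

\begin{remark}
Manning asks whether there are quasi-trees which are maximal with respect to $f$ \cite[Remark 4.21]{Man05}. We understand this to refer to cobounded quasi-actions and coarsely Lipschitz maps. Proposition \ref{prop:max}, applied to $f$ or $-f$, then gives a positive answer whenever $f$ is not bushy. We do not settle the bushy case.
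\end{remark}

\section{Examples}\label{sec:ex}

Two small examples show what is lost as the finiteness hypothesis is weakened.

\begin{example}
Let $f$ be the projection of the lamplighter group $(\Z/2)\wr\Z$ to $\Z$, with the usual generators. A path on which $f\ge a$ cannot change a lamp to the left of $a$, and likewise with the directions reversed. So $f$ is bushy, and both $T(f)$ and $T(-f)$ are trivalent trees. The group is solvable. Thus the other main conclusions of \cite{Man05}, that a bushy pseudocharacter yields a free subgroup of rank two and an infinite dimensional space of pseudocharacters, do not extend to finitely generated groups.
\end{example}

\begin{example}
Definition \ref{def:ends} makes sense for any generating set on which $f$ is bounded, but Theorem \ref{th:main} is false in that generality. Let
\[G=\Bigl(\bigoplus_{n\ge1}\mathbb F_2[t]/(t^n-1)\Bigr)\rtimes\langle t\rangle,\]
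generated by $t$ and the unit elements $e_n$ of the summands. Let $f$ be the exponent of $t$. A path in $f^{-1}[a-C,a+C]$ changes the $n$th coordinate by a combination of the $t^ie_n$ with $|i-a|\le C$. If $n>2C$ and $a=3n/2$, then $e_n$ is not such a combination. So the rays $ttt\cdots$ and $te_1te_2te_3\cdots$ are inequivalent, and $f$ is not uniform.

On the other hand, every finitely generated subgroup of $G$ is virtually cyclic. A cobounded quasi-action on a bushy tree would give a non-elementary isometric action on a hyperbolic graph \cite[Proposition 4.4]{Man05}, and hence a free subsemigroup of rank two \cite[Section 3]{CCMT}. So $G$ has no such quasi-action.
\end{example}

Theorem \ref{th:main} characterizes the pseudocharacters which lift to bushy trees. One would like a similar description of the groups.

\begin{question}\label{q:converse}
Suppose that a finitely presented group quasi-acts coboundedly on a bushy tree. Must some subgroup of finite index have a nonzero pseudocharacter, or an isometric action on an $\R$--tree without a fixed point?
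\end{question}

The answer is no. We start with a group $W$ of homeomorphisms of the line which preserves distances up to a bounded error, but has no pseudocharacters. We attach branches to the line at a dense set of points, and add symmetries which permute the branches, in the spirit of the groups of Burger--Mozes \cite{BMoz} and Le Boudec \cite{LB}. The main point is that finitely many relations force a decomposition $G=UWU$, where $U$ is a subgroup on which all pseudocharacters vanish. From now on $\cj{g}{x}$ means $gxg^{-1}$.

\subsection{A group acting on the line}

Lifts of higher rank lattices were used to produce quasi-actions on the line by Monod and R\'emy in the appendix to \cite{Man06}. We need such a lift which contains reflections.

Let $q=X^2+Y^2-3Z^2$ and $\Lambda=SO(q,\Z[1/5])$. The form $q$ is anisotropic over $\Q$ and isotropic over $\R$ and $\Q_5$. We quote three results.
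\begin{itemize}
\item The group $\Lambda$ is an irreducible cocompact lattice in $PGL_2(\R)\times PGL_2(\Q_5)$, and $SO(q,\Z)$ is a cocompact lattice in $PGL_2(\R)$ (see \cite[Section I.3.2]{Mar}).
\item Every nontrivial normal subgroup of $\Lambda$ has finite index, and every finite index subgroup has finite abelianization (Margulis \cite[Chapter VIII]{Mar}).
\item Every pseudocharacter on a finite index subgroup of $\Lambda$ is a homomorphism, and hence zero (Burger and Monod \cite{BM99}, \cite[Theorem 21]{BM02}).
\end{itemize}

The group $\Lambda$ acts faithfully on the real conic $q=0$, which we identify with $\R/\Z$. Let $W$ be the group of all lifts of elements of $\Lambda$ to homeomorphisms of $\R$. The kernel of $W\to\Lambda$ is generated by $z\colon s\mapsto s+1$. Write $W^+$ and $\Lambda^+$ for the orientation preserving subgroups. Each $w\in W$ is monotone and satisfies $w(s+1)=w(s)\pm1$, so
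\begin{equation}\label{eq:line}
\bigl|\,|ws-ws'|-|s-s'|\,\bigr|\le1\qquad(s,s'\in\R).
\end{equation}
Let $o\in\R$ be a lift of the point $\xi=[0:\sqrt3:1]$, and let $O=Wo$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[\rm(1)] The group $W$ is finitely presented, and $O$ is dense in $\R$.
\item[\rm(2)] The stabilizer of $o$ is $\langle r\rangle\times\langle h\rangle$. Here $r$ is an orientation reversing involution, and $h\in W^+$ has $o$ as an attracting fixed point.
\item[\rm(3)] Let $W_0$ be a normal subgroup of $W$ containing $r$. Then $W_0$ contains $z^2$, has finite index, and has no nonzero pseudocharacter. Every homomorphism $W_0\cap W^+\to\R$ vanishes on $z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal B$ be the Bruhat--Tits tree of $PGL_2(\Q_5)$. Since $\Lambda$ acts properly and cocompactly on $\mathbb H^2\times\mathcal B$, it is finitely presented, and so is $W$. The orbits of $SO(q,\Z)$ on the circle are already dense.

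(2) The stabilizer of $o$ maps isomorphically to the stabilizer of $\xi$. An element of $\Lambda$ which fixes $\xi$ also fixes its Galois conjugate $\xi^*$. So it preserves the plane $X=0$ and has determinant $1$ there. It therefore fixes $(1,0,0)$, and acts on the plane by a matrix $\left(\begin{smallmatrix}a&3b\\ b&a\end{smallmatrix}\right)$ with $a,b\in\Z[1/5]$ and $a^2-3b^2=1$. As $3$ is not a square modulo $5$, the numbers $a$ and $b$ are integers. Hence $a+b\sqrt3=\pm(2+\sqrt3)^n$. Let $r$ correspond to $-1$, and let $h$ correspond to the appropriate one of $(2+\sqrt3)^{\pm1}$.

(3) Since $rzr=z^{-1}$, we have $z^2=(zrz^{-1})r\in W_0$. The image of $W_0$ in $\Lambda$ is a nontrivial normal subgroup, so $W_0$ has finite index. A pseudocharacter on $W_0$ vanishes on $W_0\cap\langle z\rangle$, whose elements are conjugated to their inverses by $r$. It thus descends to a finite index subgroup of $\Lambda$, and is zero.

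The image of $W_0\cap W^+$ meets $SO(q,\Z)$ in a subgroup of finite index. So it contains the fundamental group of a closed oriented hyperbolic surface, of genus $g\ge2$ say. Lift standard generators of this group to $a_i,b_i\in W_0\cap W^+$. The Euler number of the unit tangent bundle gives $\prod[a_i,b_i]=z^{\pm(2g-2)}$, which proves the last assertion.
\end{proof}

By (2) we have $O=W^+o$. Moreover, for $x=wo$ the reflection $r_x=\cj{w}{r}$ depends only on $x$. The next lemma says that the order on $O$ is finitely generated.

\begin{lemma}\label{lem:order}
There are $g_1,\dots,g_k\in W^+$, with $g_jo>o$, having the following property. Any $x<y$ in $O$ are joined by a chain $x=x_0<x_1<\dots<x_n=y$ in which each pair $(x_i,x_{i+1})$ is equal to $(wo,wg_jo)$ for some $w\in W^+$ and some $j$.
\end{lemma}

\begin{proof}
Identify the oriented circle with $\R\cup\{\infty\}$ projectively, so that $\xi=0$ and $\xi^*=\infty$. The image of $h$ in $\Lambda$, which we also call $h$, is then a dilation. It lies in the compact group $SO(q,\Z_5)$, so it fixes a point $v\in\mathcal B$. Give $PSL_2(\R)$ a left invariant Riemannian metric. The group $\Lambda^+$ acts properly and cocompactly by isometries on $\mathcal X=PSL_2(\R)\times\mathcal B$. Put $e=(1,v)$ and $I=(-1,1)$.

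There is a constant $R$ such that every $(\gamma,u)\in\mathcal X$ is within $R$ of a point $ae$ with $a\in\Lambda^+$ and $a(0)\in\gamma(I)$. Indeed the condition $a(0)\in\gamma(I)$ is open in $\gamma$, and by density it holds for some $a$. So finitely many elements $a$ suffice for a compact set whose translates cover $\mathcal X$.

Now let $x<y$ be points of $O$. By density we may assume $y-x<1$. Write their images in the circle as $a(0)$ and $b(0)$, with $a,b\in\Lambda^+$. Choose $\mu\in PSL_2(\R)$ with $\mu(0)=a(0)$ and $\mu(1)=b(0)$. For a large integer $n$, define $\gamma_i\in PSL_2(\R)$ by
\[\gamma_i(s)=\mu\Bigl(\frac{i+s/2}{n}\Bigr)\qquad(0\le i\le n),\]
and choose points $av=u_0,u_1,\dots,u_n=bv$ of $\mathcal B$ with $d(u_i,u_{i+1})\le1$. Since $\gamma_i^{-1}\gamma_{i+1}(s)=s+2$, the distance between consecutive points $(\gamma_i,u_i)$ is bounded independently of $x$ and $y$. For $0<i<n$, choose $a_i\in\Lambda^+$ for the point $(\gamma_i,u_i)$ as in the previous paragraph.

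It remains to choose $a_0$ and $a_n$. The map $a^{-1}\mu$ fixes $0$, so it has the form $s\mapsto\alpha s/(1+cs)$ with $\alpha>0$. Hence
\[a^{-1}\gamma_0(s)=\frac{\alpha}{2n}\cdot\frac{s}{1+cs/(2n)}.\]
For $n\ge|c|$ this is $h^m$, for some $m$, times an element of a fixed compact set. Put $a_0=ah^m$. Then $a_0(0)=a(0)$, and the distance from $a_0e$ to $(\gamma_0,u_0)$ is bounded independently of $x$ and $y$. Choose $a_n\in b\langle h\rangle$ in the same way.

By properness, the elements $a_i^{-1}a_{i+1}$ lie in a finite set independent of $x$ and $y$. The points $a_i(0)$ occur in order along the arc $\mu([0,1])$. So the $a_i$ have lifts $w_i\in W^+$ with $x=w_0o<w_1o<\dots<w_no=y$. Each $w_i^{-1}w_{i+1}$ sends $o$ into $(o,o+1)$, and is therefore determined by its image in $\Lambda$. Only finitely many such elements arise, and we call them $g_1,\dots,g_k$.
\end{proof}

By enlarging the list we may assume that $k\ge2$ and that $h^ng_1o\to o$ as $n\to\infty$.

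\subsection{A tree and some of its symmetries}

Let
\[\Omega_0=\Z\times\{1,\dots,k\}\times\{1,2\},\qquad\Omega=\Omega_0\sqcup\{+,-\}.\]
The last coordinate of $\omega\in\Omega_0$ is its \emph{type}. Regard $\Omega_0$ as a union of $4k$ rays, each a copy of $\N$. Let $L$ be the group of permutations of $\Omega$ which, outside a finite set, carry each ray to a ray by a shift, and which permute the rays evenly. Let $A$ be the stabilizer of $-$ in $L$. For $\omega\in\Omega_0$ let $\tau_\omega\in A$ be the transposition $(+\ \omega)$. Let $\theta\in A$ fix $+$ and add $1$ to the first coordinate of $\Omega_0$.

\begin{lemma}\label{lem:L}
The groups $L$ and $A$ are finitely presented and perfect.
\end{lemma}

\begin{proof}
Shifting one ray gives a bijection $\Omega\setminus\{-\}\to\Omega$, so $A\cong L$. The kernel of the surjection $L\to\mathrm{Alt}(4k)$ is Houghton's group $H$ on $4k\ge8$ rays, which is finitely presented \cite{Br87b}. The commutator of two shifts from one ray into two others is a transposition, so $[H,H]$ contains all finitely supported permutations. The quotient of $H$ by these is the lattice of vectors in $\Z^{4k}$ with sum zero. Its coinvariants under $\mathrm{Alt}(4k)$ vanish, since $e_2-e_3=(e_1-e_3)-(e_1-e_2)$. As $\mathrm{Alt}(4k)$ is perfect, so is $L$.
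\end{proof}

Let $T$ be the set of pairs $(\phi,s)$, where $s\in\R$ and $\phi$ is a function from a finite subset of $O\cap(-\infty,s)$ to $\Omega_0$. We call $s$ the \emph{height} of the point, and the elements of the domain of $\phi$ its \emph{turns}. Put
\[d\bigl((\phi,s),(\phi',s')\bigr)=s+s'-2m,\]
where $m\le\min\{s,s'\}$ is as large as possible subject to $\phi$ and $\phi'$ having the same restriction to $(-\infty,m)$. As in Proposition \ref{prop:tree}, this makes $T$ a tree. If $m=s<s'$, we say that $(\phi',s')$ is \emph{above} $(\phi,s)$. The points without turns form a line, which we identify with $\R$.

Suppose that $p\in T$ has height $x\in O$. A point $(\phi',s')$ above $p$ has the \emph{label} $\phi'(x)$ at $x$, where the label is taken to be $+$ if $x$ is not a turn. The components of $T\setminus\{p\}$ are the sets $T_p^\omega$ of points above $p$ with label $\omega$, and one more component $T_p^-$. In particular $T$ is bushy.

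We let $w\in W^+$ act on $T$ by $w(\phi,s)=(\phi\circ w^{-1},ws)$. An element $w\in W\setminus W^+$ acts in the given way on the line $\R$. On a point whose lowest turn is $x$, it acts as the element $wr_x\in W^+$ does. In all cases, then, $w$ acts on such a point as the unique element of $w\langle r_x\rangle\cap W^+$, and the image has lowest turn $wx$. Since $r_{wx}=\cj{w}{r_x}$, this defines an action of $W$ on the set $T$.

\begin{lemma}\label{lem:rough}
Each $w\in W$ changes distances in $T$ by at most $3$.
\end{lemma}

\begin{proof}
If $w\in W^+$, apply \eqref{eq:line} to both terms of $(s-m)+(s'-m)$. This also deals with an arbitrary $w$ and two points with the same lowest turn. For any other pair, let $x$ and $x'$ be the lowest turns, using the height instead for a point without turns. The distance is $(s-x)+|x-x'|+(s'-x')$, and \eqref{eq:line} applies to each term.
\end{proof}

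The involution $r$ exchanges $T_o^+$ and $T_o^-$ and fixes the rest of $T$. Identify $T_o^-$ with $T_o^+$ by $r$, and identify each other $T_o^\omega$ with $T_o^+$ by changing the label at $o$. This gives
\[T\setminus\{o\}=\Omega\times T_o^+.\]
We let $L$ act on $T$ through the first factor, fixing $o$.

Next let $V$ be a set of points with heights in $O$, none above another. For $a\in A$ define $a_V\colon T\to T$ as follows. If a point is above some $p\in V$, apply $a$ to its label at the height of $p$. Otherwise leave it fixed. Then $a\mapsto a_V$ is an action of $A$ by height preserving isometries. Note that $a_{\{o\}}$ is the map $a$ already defined, and that $\cj{w}{(a_V)}=a_{wV}$ for $w\in W^+$. If $V$ lies above $o$, then also $\cj{\tau_\omega}{(a_V)}=a_{\tau_\omega V}$.

We use one particular set $V$. For $\omega=(n,j,i)\in\Omega_0$ put $g_\omega=h^ng_j$ and $\kappa_\omega=\tau_\omega g_\omega$. Let
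\[V=\{\kappa_{\omega_1}\cdots\kappa_{\omega_l}\,o\ :\ l\ge1,\ \ \omega_1,\dots,\omega_{l-1}\text{ have type }2,\ \ \omega_l\text{ has type }1\}.\]
The map $\kappa_\omega$ sends $o$, and all points above it, into $T_o^\omega$. It is an automorphism of the relation ``above''. By induction on $l$, no point of $V$ is above another. Define $\hat a=a_V$, and
\[\beta_\omega(a)=\begin{cases}\cj{g_\omega}{a}&\text{if $\omega$ has type }1,\\ \cj{g_\omega}{\hat a}&\text{if $\omega$ has type }2.\end{cases}\]
Each $\beta_\omega(a)$ is supported in $T_o^+$. The set $V\cap T_o^\omega$ is $\{\kappa_\omega o\}$ or $\kappa_\omega V$, according to the type of $\omega$. So $\hat a$ is the identity on $T_o^+$ and $T_o^-$, and
\begin{equation}\label{eq:rec}
\hat a(\omega,p)=(\omega,\beta_\omega(a)p)\qquad(\omega\in\Omega_0,\ p\in T_o^+).
\end{equation}
This recursion, and the commutator trick in the next proof, are modeled on P.\,M.~Neumann's construction for rooted trees \cite{Neu}. Write $\hat A=\{\hat a:a\in A\}$ and $D=\langle A,\hat A\rangle$.

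\begin{lemma}\label{lem:rel}
The following hold among the permutations of $T$, for all $a\in A$ and $\omega\in\Omega_0$.
\begin{enumerate}
\item[\rm(R1)] $r=(+\ -)$, and $h$ commutes with $L$.
\item[\rm(R2)] $r$ and $\theta h$ commute with $\hat A$.
\item[\rm(R3)] $\cj{g_1}{D}$ commutes with $\cj{r}{D}$.
\item[\rm(R4)] $\tau_\omega$ commutes with $\hat a\,\bigl(\cj{\tau_\omega}{\beta_\omega(a)}\bigr)^{-1}$.
\item[\rm(R5)] $\beta_\omega(a)$ is equal to a word in $A\cup\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $r=(+\ -)$ is built into the definitions. Since $h$ commutes with $r$ and preserves labels, we have $h(\omega,p)=(\omega,hp)$ for all $\omega\in\Omega$. This proves (R1). The maps $r$ and $\hat a$ have disjoint supports. The rest of (R2) follows from \eqref{eq:rec} and the identity $\cj{h}{\beta_\omega(a)}=\beta_{\theta\omega}(a)$. In (R3), the first group is supported in $T_o^+$ and the second outside it. In (R4), the second element is the identity on $T_o^+\cup T_o^\omega$, which is the support of $\tau_\omega$.

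For (R5), let $a,b\in A$ and $\tau=\tau_\omega$. The element $c=(\cj{\tau}{\hat a})\hat a^{-1}$ is supported in $T_o^+\cup T_o^\omega$, and acts on $T_o^+$ as $\beta_\omega(a)$. The element $\cj{\tau}{\hat b}$ preserves every component of $T\setminus\{o\}$. It is the identity on $T_o^\omega$, and acts on $T_o^+$ as $\beta_\omega(b)$. Therefore $\beta_\omega([a,b])=[c,\cj{\tau}{\hat b}]\in D$. Since $A$ is perfect, $\beta_\omega(A)\le D$.
\end{proof}

\subsection{A finite presentation}

Fix a finite symmetric generating set $\Sigma$ of $A$.

\begin{definition}
Let $G$ be the quotient of the free product $W*L*\hat A$ by the relations (R1)--(R3), together with those instances of (R4) and (R5) in which $a\in\Sigma$ and $\omega$ has first coordinate $0$. In each instance of (R5) we use one word provided by Lemma \ref{lem:rel}.
\end{definition}

Commutation of finitely generated subgroups takes finitely many relations, so $G$ is finitely presented. By Lemma \ref{lem:rel} it acts on the set $T$. We do not claim that the action is faithful. \emph{From here on all computations take place in $G$}, and $D$ and $\beta_\omega(a)$ are defined there by the same formulas as before.

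The group $D$ is finitely generated and perfect. It is normalized by $\theta h$ and contains $\theta$, so it is normalized by $h$. For $x=wo$ with $w\in W^+$, the subgroups
\[D_x=\cj{w}{D},\qquad D_x^-=\cj{wr}{D}\]
thus depend only on $x$. Conjugation by $w\in W$ takes $D_x$ and $D_x^-$ to $D_{wx}$ and $D_{wx}^-$. It does so in this order if $w\in W^+$, and in the opposite order otherwise.

\begin{lemma}\label{lem:nest}
If $x<y$ are in $O$, then $D_y\le D_x$, and $D_y$ commutes with $D_x^-$.
\end{lemma}

\begin{proof}
By (R5) we have $\cj{g_j}{D}\le D$ for each $j$, so the first statement follows from Lemma \ref{lem:order}. For the second we may take $x=o$. Choose $n$ with $y'=h^ng_1o<y$. Conjugating (R3) by $h^n$ shows that $D_o^-$ commutes with $D_{y'}$, and $D_{y'}$ contains $D_y$.
\end{proof}

We can now define subgroups
\[U=\bigcup_{x\in O}D_x,\qquad B_x=\bigcup_{y>x}D_y,\qquad M_x=D_x\cap D_x^-,\qquad M=\langle M_x:x\in O\rangle.\]
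The group $U$ is normalized by $W^+$, and its subgroup $M$ is normalized by all of $W$. By Lemma \ref{lem:nest}, $M_x$ commutes with $B_x$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[\rm(1)] $M_o$ contains $\hat A$, the stabilizer of $+$ in $A$, and $\cj{\tau_\omega}{B_o}$ for each $\omega\in\Omega_0$.
\item[\rm(2)] The subgroups $B_o$ and $\cj{\tau_\omega}{B_o}$, $\omega\in\Omega_0$, commute with one another.
\item[\rm(3)] Relation {\rm(R4)} holds in $G$ for all $a\in\Sigma$ and all $\omega\in\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any element of $D$ which commutes with $r$ lies in $M_o$. This covers the first two subgroups. For $\tau=\tau_\omega$, the element $\tau r\tau=r\tau r$ lies in $D_o^-$, and so commutes with $B_o$. Hence $r$ commutes with $\cj{\tau}{B_o}\le D$.

(2) By (1), $\cj{\tau_\omega}{B_o}$ commutes with $B_o$. If $\omega'\ne\omega$, then $\tau_{\omega'}\tau_\omega=\tau_\omega\cdot(\omega\ \omega')$, and $(\omega\ \omega')\in M_o$ centralizes $B_o$. So $\tau_{\omega'}$ normalizes $\cj{\tau_\omega}{B_o}$. Conjugating by $\tau_{\omega'}$, we see that $\cj{\tau_\omega}{B_o}$ commutes with $\cj{\tau_{\omega'}}{B_o}$.

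(3) Each $\beta_\omega(a)$ lies in $B_o$, and $\theta\in M_o$. So conjugation by $\theta h$ sends $\beta_\omega(a)$ to $\beta_{\theta\omega}(a)$. It also fixes $\hat a$ and sends $\tau_\omega$ to $\tau_{\theta\omega}$.
\end{proof}

Let $w\in W^+$. We call $\cj{w}{\tau_\omega}$ a \emph{switch at $wo$}. For $a\in\Sigma$ we call $\cj{w}{a}$ and $\cj{w}{\hat a}$ \emph{letters at $wo$}. An \emph{ascending word} is a product $\tau_1\cdots\tau_n$, possibly empty, of switches at points $x_1<\dots<x_n$.

\begin{lemma}\label{lem:U}
Every element of $U$ lies in $M$, or in $M\tau M$ for some switch $\tau$.
\end{lemma}

\begin{proof}
A nonempty ascending word is equal to $\cj{\tau_1}{(\tau_2\cdots\tau_n)}\,\tau_1$, which lies in $M\tau_1$ by Lemma \ref{lem:M}(1). Every element of $U$ is a product of letters. So the following claim suffices.

\begin{claim}
If $c$ is a letter and $\sigma$ is an ascending word, then $c\sigma\in\sigma'M$ for some ascending word $\sigma'$. If $c$ and all switches of $\sigma$ are at points greater than some $x$, then so are all switches of $\sigma'$.
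\end{claim}

We use induction on the length $n$ of $\sigma=\tau_1\cdots\tau_n$. After conjugating by an element of $W^+$, we may assume that $c$ is $a$ or $\hat a$, with $a\in\Sigma$.

Suppose first that $n\ge1$ and $x_1<o$. Then $c\in B_{x_1}$, so $m=\cj{\tau_1}{c}$ lies in $M_{x_1}$ and commutes with $\tau_2\cdots\tau_n$. Thus $c\sigma=\sigma m$.

Otherwise write $\sigma=\tau\sigma_1$, where $\tau$ is $1$ or some $\tau_\omega$, and all switches of $\sigma_1$ are at points greater than $o$. Note that $\sigma_1$ commutes with $M_o$. There are three cases.
\begin{itemize}
\item Let $c=a$. In $A$ we have $a\tau=\tau'm$, where $\tau'$ is $1$ or some $\tau_{\omega'}$, and $m$ fixes $+$. Then $m\in M_o$ and $c\sigma=\tau'\sigma_1m$.
\item Let $c=\hat a$ and $\tau=1$. Then $c\in M_o$ and $c\sigma=\sigma c$.
\item Let $c=\hat a$ and $\tau=\tau_\omega$. Put $\beta=\beta_\omega(a)$ and $m=\hat a\,(\cj{\tau}{\beta})^{-1}$. By Lemma \ref{lem:M}, the element $m$ lies in $M_o$ and commutes with $\tau$. Hence
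\[c\sigma=m\tau\beta\sigma_1=\tau\beta\sigma_1m.\]
Now $\beta$ is a letter at $g_\omega o>o$, and $\sigma_1$ is shorter than $\sigma$. By induction $\beta\sigma_1\in\sigma_1'M$, with all switches of $\sigma_1'$ at points greater than $o$. Take $\sigma'=\tau\sigma_1'$.
\end{itemize}
In every case the second assertion of the claim is clear from the form of $\sigma'$.
\end{proof}

\begin{proposition}\label{prop:bruhat}
$G=UWU$.
\end{proposition}

\begin{proof}
The group $L$ is generated by $A$ and $r$, so $G$ is generated by $U$ and $W$. It is enough to show that $wuw'\in UWU$ for all $w,w'\in W$ and $u\in U$. This is clear if $w$ or $w'$ is in $W^+$, so assume that neither is. Since $W$ normalizes $M$, Lemma \ref{lem:U} reduces us to the case where $u$ is a switch $\tau$, at $x$ say. Conjugating the identity $r\tau_\omega r=\tau_\omega r\tau_\omega$ of $L$ gives $r_x\tau r_x=\tau r_x\tau$. So
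\[w\tau w'=(wr_x)\,\tau r_x\tau\,(r_xw')\in W^+UWUW^+=UWU.\qedhere\]
\end{proof}

\subsection{Pseudocharacters and fixed points}

\begin{theorem}\label{th:exotic}
There is a finitely presented group $G_0$ which quasi-acts coboundedly on a bushy tree, and has the following properties:
\begin{enumerate}
\item[\rm(1)] $G_0$ has no proper subgroup of finite index.
\item[\rm(2)] Every pseudocharacter on $G_0$ is zero.
\item[\rm(3)] Every isometric action of $G_0$ on an $\R$--tree has a fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G_0=\langle U,\cj{r}{U}\rangle$. It contains $U$ and is normalized by $W$, so it is the normal closure of $U$ in $G$. It contains $r$, which is conjugate in $L$ to $\tau_\omega$. So Lemma \ref{lem:W}(3) applies to $W_0=W\cap G_0$. Since $G=G_0W$, the subgroup $G_0$ has finite index in $G$, and is finitely presented. By Proposition \ref{prop:bruhat},
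\begin{equation}\label{eq:G0}
G_0=UW_0U.
\end{equation}

The letters act on $T$ as maps $a_{\{wo\}}$ and $a_{wV}$, so $U$ acts by height preserving isometries. By \eqref{eq:G0} and Lemma \ref{lem:rough}, the action of $G_0$ on the bushy tree $T$ is a $(1,3)$--quasi-action. Any point $(\phi,s)$ is the image of $s\in\R$ under an ascending word, so $U$ is transitive on the points of each height. As $z^2\in G_0$ adds $2$ to heights, the quasi-action is cobounded.

(1) A finite index subgroup of $G_0$ contains a finite index normal subgroup $N$ of $G$. Two of the infinitely many elements $\tau_\omega$ have the same image in $G/N$. By Lemma \ref{lem:M}(2), the image of $B_o$ is then abelian. But $B_o$ is a union of perfect groups, so $B_o\le N$. Each $D_x$ is conjugate into $B_o$. Hence $U\le N$, and $N=G_0$.

(2) Let $f$ be a pseudocharacter on $G_0$. We use the familiar argument with commuting conjugates (see \cite{Kot}). Choose distinct $\omega_1,\dots,\omega_n\in\Omega_0$, and put $\Delta(u)=\prod_i\cj{\tau_{\omega_i}}{u}$ for $u\in B_o$. By Lemma \ref{lem:M}(2), $\Delta$ is a homomorphism and $f(\Delta(u))=nf(u)$. Thus
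\[n\,|f(uv)-f(u)-f(v)|\le\df\qquad(u,v\in B_o).\]
As $n$ is arbitrary, $f$ is a homomorphism on the perfect group $B_o$, and vanishes there. Each $D_x$ is conjugated into $B_o$ by a power of $z^2$, so $f$ vanishes on $U$. It vanishes on $W_0$ by Lemma \ref{lem:W}(3). By \eqref{eq:G0} it is bounded, and therefore zero.

(3) Let $G_0$ act isometrically on a tree. We use Serre's lemma, that a finitely generated group of elliptic isometries of a tree has a fixed point (see \cite[Chapter 3]{Chi}).

Let $y>o$ be in $O$, and suppose that some $u\in D_y$ is hyperbolic. The group $\cj{\tau_\omega}{D_y}$ commutes with $u$, so it acts on the axis of $u$ by translations. Being perfect, it fixes the axis pointwise. This is absurd, as it contains a conjugate of $u$. So $D_y$ has a fixed point. Conjugating by powers of $z^2$, we find that every $D_x$ has one.

If $z^2$ were hyperbolic, then $W_0\cap W^+$, which centralizes it, would act on its axis by translations. This is excluded by Lemma \ref{lem:W}(3). So $z^2$ fixes a point $p$. The closed subtrees
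\[\mathrm{Fix}(D_{o-2n})=z^{-2n}\,\mathrm{Fix}(D_o)\qquad(n\ge0)\]
form a decreasing sequence, and are all at the same distance from $p$. They therefore have the same closest point to $p$. It follows that $P=\mathrm{Fix}(U)$ is nonempty.

If $P$ meets $rP$, then a common point is fixed by $\langle U,\cj{r}{U}\rangle=G_0$. Otherwise $W_0$ preserves the pair of disjoint closed subtrees $\{P,rP\}$, and fixes the midpoint of the bridge between them. In that case $U$ and $W_0$ both have bounded orbits, and by \eqref{eq:G0} so does $G_0$. Every element of $G_0$ is then elliptic, and Serre's lemma gives a fixed point.
\end{proof}

\end{document}
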